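\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\inter}{int}

\title{Counting essential surfaces with irrational weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunfield, Garoufalidis and Rubinstein proved that, in a large class of hyperbolic 3-manifolds, the count of closed essential surfaces by Euler characteristic has a short generating function. We give a simpler proof that uses only classical 3-manifold topology. We weight the edges of a triangulation by rationally independent numbers, so that each isotopy class has a single lightest normal representative. We then show that these representatives are recognized by the signs of finitely many linear forms. Isotopy classes therefore correspond bijectively to the lattice points in finitely many disjoint rational cones, and the generating function is a finite sum of products of geometric series.
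\end{abstract}

\maketitle

\section{Introduction}

Normal surface theory encodes the essential surfaces in a triangulated 3-manifold as integer vectors, so one expects that counting such surfaces should reduce to counting lattice points. (The terms used in this introduction are defined in Section~\ref{sec:background}.) The difficulty is that one isotopy class has many normal representatives, and can have several even among those of least weight.

Dunfield, Garoufalidis and Rubinstein \cite{DGR} overcame this difficulty. Let $b_M(n)$ be the number of isotopy classes of closed essential surfaces in $M$, connected or not, of Euler characteristic $n$. For the exterior of the Conway knot they found
\[
b_M(-2n)=\tfrac23n^3+\tfrac94n^2+\tfrac73n+\tfrac18\bigl(7+(-1)^n\bigr),
\]
and they showed that formulas of this kind hold very generally. We give a new proof of their theorem, in which the ambiguity in the choice of representative is removed at the outset.

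\subsection{Main results}

A power series is \emph{short} if it equals $P(x)/Q(x)$ with $P,Q\in\Q[x]$ and $Q$ a product of cyclotomic polynomials.

\begin{theorem}[{\cite[Theorem 1.3]{DGR}}]\label{thm:main}
Let $M$ be a compact orientable 3-manifold that is irreducible, $\partial$-irreducible, atoroidal and acylindrical, and in which no closed nonorientable surface is essential. Then $B_M(x)=\sum_{n\ge1}b_M(-2n)x^n$ is short.
\end{theorem}

We deduce this in a few lines from the next result. An \emph{open rational cone} is a set defined by finitely many homogeneous linear equations and strict inequalities with integer coefficients.

\begin{theorem}\label{thm:cones}
Let $M$ be a triangulated compact orientable irreducible 3-manifold in which no closed nonorientable surface is essential. There are finitely many disjoint open rational cones in the positive orthant of normal coordinates such that every lattice point in them is a closed essential normal surface, and every isotopy class of closed essential surfaces arises from exactly one of these points.
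\end{theorem}

\subsection{Earlier work and broader context}

The proof in \cite{DGR}, which is the only other one we know, starts from Tollefson's theory \cite{To} of the faces of the projective solution space that carry least weight surfaces. It partitions the complex of these faces so that, on each part, isotopy is congruence modulo a linear subspace. One must then count a \emph{projection} of a set of lattice points, which is done using theorems of Nguyen and Pak \cite{NP} and Woods \cite{Wo}. Manifolds with boundary need a further argument with $\partial$-efficient ideal triangulations. The same framework underlies the algorithms of \cite{DGR}, which we do not address, and Ellefsen's recent work \cite{El} on the growth rate of $b_M$.

We use none of this machinery. Besides the loop theorem and basic normal surface theory, we quote only Waldhausen's results on product regions and Haken's finiteness theorem, which says that the coefficients of $B_M$ are finite.

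Several of our ideas come from earlier work. Breaking ties with a generic weight is familiar from integer programming and Gr\"obner bases \cite{Stu}. The exchange arguments of Section~\ref{sec:local} are standard for least area surfaces \cite{FHS}, and are close to those in \cite[Section 5]{DGR}. The guts of a normal surface and the use of monogons come from Floyd and Oertel \cite{FO}, and Oertel \cite{Oe84} studied product regions between surfaces carried by a branched surface. Parallelity bundles, and the annular simplification in Lemma~\ref{lem:fold}, are as in Lackenby \cite{La}. The closest precedent for our key step, Theorem~\ref{thm:core}, is \cite[Theorem 4.2]{To}, which says that for the usual weight the least weight property passes from a surface to the whole face carrying it.

\subsection{The key ideas behind Theorem~\ref{thm:cones}}

A normal surface is determined by the number of times it meets each edge. If the edges have rationally independent weights, it is therefore determined by its total weight. So each isotopy class has exactly one lightest normal representative, and we only have to describe the set of these.

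The complement of a normal surface consists of a piece of bounded size, which we call its core, and an $I$-bundle lying between parallel sheets. The core is determined by the signs of finitely many linear forms in the normal coordinates (Section~\ref{sec:cores}). A surface that is not lightest can be made lighter by an isotopy inside its own complement (Section~\ref{sec:local}). Nothing can be gained in the $I$-bundle, so the gain takes place in the core, and is then available to every surface with that core (Section~\ref{sec:same}). Thus being essential and lightest depends only on the signs.

\section{Background and conventions}\label{sec:background}

\subsection{Surfaces in 3-manifolds}

Throughout, $M$ is a compact orientable irreducible 3-manifold. Apart from disks, annuli and subsurfaces, a surface is nonempty, closed, embedded in $\inter M$ and possibly disconnected. We write $N(A)$ for a thin regular neighborhood of a surface $A$, and set $X_A=M\setminus\inter N(A)$.

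As in \cite{DGR}, an orientable surface is \emph{incompressible} if it has no compressing disk and no sphere component. It is \emph{essential} if also no component is parallel to a component of $\partial M$. A nonorientable surface $A$ is essential if $\partial N(A)$ is. If $A$ is orientable and incompressible, then $X_A$ is irreducible and each component of $A$ is $\pi_1$-injective. In particular, a simple closed curve on $A$ that is null-homotopic in $M$ bounds a unique disk in $A$.

\begin{theorem}[Haken; see \cite{Oe02} and {\cite[Corollary 2.3]{JO}}]\label{thm:finite}
If $M$ is also $\partial$-irreducible, atoroidal and acylindrical, then it has only finitely many isotopy classes of connected orientable essential surfaces of each genus.
\end{theorem}

\subsection{Product regions}

Let $P$ be a compact connected orientable surface other than the sphere. A \emph{product region} is an embedded copy of $P\times I$ with each interval of $\partial P\times I$ collapsed to a point. The images of $P\times0$ and $P\times1$ are its \emph{faces}, and are said to be \emph{parallel}.

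\begin{theorem}[Waldhausen {\cite[3.2, 3.4, 5.3, 5.4]{Wa}}]\label{thm:wald}\leavevmode
\begin{enumerate}
\item[(a)] A connected orientable incompressible surface in $P\times I$ whose boundary, if any, lies in $P\times1$ is parallel to a subsurface of $P\times1$.
\item[(b)] Disjoint incompressible annuli in $P\times I$, each running from $P\times0$ to $P\times1$, can be isotoped to be vertical.
\item[(c)] If two transverse connected orientable incompressible surfaces in $M$ are isotopic, then a subsurface of one is parallel to a subsurface of the other.
\end{enumerate}
\end{theorem}

\subsection{Normal surfaces and weights}\label{sec:normal}

Fix a triangulation of $M$, with 1-skeleton $\Gamma$. The \emph{normal coordinates} $\vec A$ of a normal surface $A$ count its triangles and quadrilaterals of each type, and they determine $A$ up to normal isotopy; see \cite{Ma}. They are in turn determined by the numbers $|A\cap e|$ for the edges $e$. The Euler characteristic is a linear function of $\vec A$. A nonzero vector of nonnegative integers comes from a closed normal surface exactly when it satisfies the linear matching equations, uses at most one quadrilateral type in each tetrahedron, and uses no disk type that meets $\partial M$.

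Haken's normalization procedure isotopes an orientable incompressible surface $T$ to a normal one without increasing any $|T\cap e|$. If $T$ lies in $X_A$, where $A$ is normal and incompressible, then the isotopy can be carried out in $X_A$ \cite[Theorem 3.2]{JR}.

Now fix positive real numbers $w_e$, one for each edge, that are linearly independent over $\Q$. The \emph{weight} of a compact surface $P$ in general position is
\[
w(P)=\sum_e w_e\,|P\cap e|.
\]
Only finitely many weights lie below any given bound. An orientable incompressible surface is \emph{lightest} if it has least weight in its isotopy class.

\begin{lemma}\label{lem:unique}
Each isotopy class of orientable incompressible surfaces contains exactly one lightest normal surface, up to normal isotopy.
\end{lemma}

\begin{proof}
Normalizing a lightest surface gives existence. The weight of a normal surface $A$ determines every $|A\cap e|$, and hence $\vec A$. This gives uniqueness.
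\end{proof}

\section{Locally lightest surfaces are lightest}\label{sec:local}

Call an orientable incompressible surface $A$ \emph{locally lightest} if no component of $\partial N(A)$ is parallel in $X_A$ to a lighter surface. In that case $w(P)\le w(P')$ whenever $P$ and $P'$ are the faces of a product region $Q$ with $Q\cap A=P$, as one sees by pushing $P$ across $Q$. A lightest surface is locally lightest, and this section proves the converse.

\begin{theorem}\label{thm:local}
If $A$ is locally lightest, then each component of $A$ is lightest, and hence so is $A$.
\end{theorem}

We first treat disks.

\begin{lemma}\label{lem:disk}
Let $A$ be locally lightest, let $D\subset A$ be a disk, and let $\Delta\subset M$ be an embedded disk transverse to $A$ with $\partial\Delta=\partial D$. Then $w(D)\le w(\Delta)$.
\end{lemma}

\begin{proof}
Induct on the number of circles in $A\cap\inter\Delta$. If there are none, then $D\cup\Delta$ bounds a ball. This ball meets $A$ only in $D$, since no component of $A$ lies in a ball, and the inequality follows.

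Otherwise each circle bounds a disk in $A$. Choose an innermost such disk $D'$, and let $\Delta'\subset\Delta$ be the disk with the same boundary. By induction $w(D')\le w(\Delta')$. If $D'$ contains $\partial D$, then it contains $D$, and $w(D)\le w(D')\le w(\Delta)$. If not, replace $\Delta'$ by $D'$ and push it off $A$. This reduces the number of circles without increasing $w(\Delta)$, so induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose a component $A_0$ of $A$ is isotopic to a lighter surface $T$. Choose such a $T$ meeting $A$ transversely in as few curves as possible. None of these curves is null-homotopic. Otherwise one of them bounds a disk $D\subset A$ with interior disjoint from $T$, and also a disk $\Delta\subset T$. Replacing $\Delta$ by a push-off of $D$ is an isotopy that removes a curve, and by Lemma~\ref{lem:disk} it does not increase $w(T)$.

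By Theorem~\ref{thm:wald}(c), there is a product region $Q$ with faces $P\subset A$ and $P'\subset T$. Choose $Q$ minimal under inclusion. A piece of $A$ or $T$ in the interior of $Q$ would be incompressible with boundary in one face, and would cut off a smaller such region by Theorem~\ref{thm:wald}(a). So there are no such pieces, and therefore $w(P)\le w(P')$. If $P$ had boundary, pushing $P'$ across $Q$ and just past $P$ would remove curves without increasing $w(T)$. Thus $P'=T$, and $P$ is a component of $A$ isotopic to $A_0$ with $w(P)<w(A_0)$.

By Theorem~\ref{thm:wald}(c) and (a), the components $P$ and $A_0$ are the ends of a chain of components of $A$ in which consecutive members cobound a product containing no others. Consecutive members have equal weight because $A$ is locally lightest. Hence $w(P)=w(A_0)$, a contradiction.
\end{proof}

\section{Isotopy classes as lattice points}\label{sec:cores}

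In this section we define the core of a normal surface, and reduce Theorem~\ref{thm:cones} to a statement about surfaces with the same core.

\subsection{Guts and parallelity bundles}

A \emph{stack} of a normal surface $A$ is the family of all its points on one edge, all its arcs of one type in a face, or all its disks of one type in a tetrahedron. A \emph{gap} is the part of $X_A$ between two consecutive members of a stack, slightly thickened if it lies in an edge or a face. The union of the gaps is the \emph{parallelity bundle} $J_A$. It is an $I$-bundle over a compact surface, whose 0-, 1- and 2-handles correspond to the gaps in edges, faces and tetrahedra. The \emph{guts} $G_A$ is the closure of $X_A\setminus J_A$. We need three consequences of this construction.

\begin{enumerate}
\item[(G1)] The horizontal boundary $\partial_hJ_A$ lies in $\partial N(A)$. The vertical boundary $\partial_vJ_A=J_A\cap G_A$ consists of annuli disjoint from $\Gamma$. Each component of $J_A$ meets $\Gamma$ in a nonempty union of fibers, and its \emph{weight} is the sum of the corresponding $w_e$.
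\item[(G2)] The set $N(A)\cup J_A$ is made of one product block for each stack, whatever the size of the stack. (It is the fibered neighborhood of the branched surface of \cite{FO}.) So up to normal isotopy, the guts and its vertical annuli depend only on the \emph{support} of $A$, the set of disk types that occur. For each of the finitely many supports, we fix the position of the guts.
\item[(G3)] A normal disk or arc inside a gap is parallel to the sides of that gap. So a normal surface $T\subset X_A$ can be normally isotoped to be \emph{horizontal} in $J_A$, that is, transverse to the fibers. Each component of $T\cap J_A$ then covers the base of a component of $J_A$.
\end{enumerate}

\subsection{Cores}

The next lemma tells us how much of the parallelity bundle must be kept with the guts.

\begin{lemma}\label{lem:bound}
There is a number $r$ with the following property. If $F$ is a lightest essential normal surface, then any disk in $\partial N(F)$ bounded by a boundary curve of $\partial_vJ_F$ has weight at most $r$.
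\end{lemma}

\begin{proof}
By (G2), it is enough to treat one support and one curve $c$. Fix a surface $F_0$ with this support for which $c$ bounds such a disk. Push that disk slightly into $X_{F_0}$, obtaining a disk $\Delta$ that leaves $c$ along the vertical annulus. For any $F$ with the same support, a small perturbation makes $\Delta$ transverse to $\partial N(F)$. The surface $\partial N(F)$ is lightest, being two copies of $F$, so Lemma~\ref{lem:disk} gives the bound $w(\Delta)$.
\end{proof}

Fix such an $r$. The \emph{core} $K_A$ of a normal surface $A$ is the union of $G_A$ with those components of $J_A$ that meet $G_A$ and have weight at most $r$. Let $L_A$ be the rest of $J_A$, so that $X_A=K_A\cup L_A$. Two normal surfaces $A$ and $F$ \emph{have the same core} if they have the same support and the identity of their guts extends to a homeomorphism $K_A\to K_F$ that takes each gap, fiber by fiber, to a gap of the corresponding stack. Such a homeomorphism preserves the weights of surfaces in the core.

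\begin{lemma}\label{lem:signs}
There is a finite set $\Lambda$ of integer linear forms with the following property. If $F$ is a normal surface and $\vec v$ is a lattice point at which each form in $\Lambda$ has the same sign ($+$, $-$ or $0$) as at $\vec F$, then $\vec v=\vec A$ for a normal surface $A$ with the same core as $F$.
\end{lemma}

\begin{theorem}\label{thm:core}
Suppose that no nonorientable surface in $M$ is essential. If a normal surface $A$ has the same core as a lightest essential normal surface $F$, then $A$ is essential and lightest.
\end{theorem}

We prove Lemma~\ref{lem:signs} below and Theorem~\ref{thm:core} in Section~\ref{sec:same}. Together they give:

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The signs of the forms in $\Lambda$, which we take to include the coordinates, partition the space of normal coordinates into finitely many open rational cones. Keep those that contain a lightest essential normal surface. By Lemma~\ref{lem:signs} and Theorem~\ref{thm:core}, their lattice points are exactly the lightest essential normal surfaces. Now apply Lemma~\ref{lem:unique}.
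\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Put the coordinates and the forms of the matching equations into $\Lambda$. Then $\vec v=\vec A$ for a normal surface $A$ with the same support as $F$. It remains to find suitable forms for one fixed support.

The size of a stack $s$ is an integer linear form $n_s$ in the normal coordinates. Choose a direction along $s$, and label each gap by the number of members that precede it, so that the labels are the integers $i$ with $0<i<n_s$. If a stack $s'$ is incident to a stack $s$ of lower dimension, then its members meet a run of consecutive members of $s$. So gap $i$ of $s'$ is attached to gap $\pm i+\ell$ of $s$, where the sign and the integer linear form $\ell$ depend only on $s$ and $s'$. A gap meets the guts exactly when it separates two such runs, so the labels of these gaps are also given by a finite list of integer linear forms.

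A component of the parallelity bundle of weight at most $r$ has a bounded number of edge gaps. Every other gap is attached to one of these, so the component has at most $m$ gaps for some $m$ independent of the surface. Explore the bundle by starting at a gap that meets the guts and stepping from gap to adjacent gap at most $m$ times. All labels that arise are given by a finite list of integer linear forms. Whether a step is possible, and whether two walks end at the same gap, is decided by comparing two forms from a finite list. Add all the differences of these forms to $\Lambda$. Their signs determine which components meeting the guts have at most $m$ gaps, and how those gaps are attached to each other and to the guts. So they determine the core.
\end{proof}

\section{Surfaces with the same core}\label{sec:same}

This section proves Theorem~\ref{thm:core}, so let $F$ and $A$ be as in its statement. Identify their cores and call the result $K$. Then $X_F$ and $X_A$ are obtained by attaching the $I$-bundles $L_F$ and $L_A$ to $K$ along the same annuli $\partial_vK$, which lie in the common guts. We write $\partial_hK$ for $K\cap\partial N(F)=K\cap\partial N(A)$. We first use $F$ to learn about $K$, and then apply what we have learned to $A$.

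\subsection{The annuli of the core}

\begin{lemma}\label{lem:fold}
Let $X\subset M$ be a compact 3-dimensional submanifold and $T$ a component of $\partial X$. Let $Y\subset X$ be a connected $I$-bundle with $Y\cap\partial X=\partial_hY$, which meets $\Gamma$ in a nonempty union of fibers disjoint from $\partial_vY$. If a component $\beta$ of $\partial_vY$ is parallel in $X$ to an annulus $R\subset T$, then $T$ is parallel in $X$ to a lighter surface.
\end{lemma}

\begin{proof}
Push $R$ across the solid torus $U$ between $R$ and $\beta$. This replaces $R$ by $\beta$, which has weight zero. If $Y\subset U$, then $w(R)>0$ and we are done. Otherwise $Y$ lies on the other side of $\beta$. In that case, continue to push $\beta$ into $Y$, along a vertical rectangle, until it has crossed one fiber of $Y\cap\Gamma$. This removes two points of intersection with $\Gamma$.
\end{proof}

A \emph{pocket} is a component of $K$ of the form $D^2\times I$, with $\partial D^2\times I\subset\partial_vK$ and $D^2\times\partial I\subset\partial_hK$. A \emph{monogon} for a vertical annulus $\alpha$ is a disk whose boundary consists of a spanning arc of $\alpha$ and an arc in the horizontal boundary.

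\begin{lemma}\label{lem:annuli}
Let $\alpha$ be a component of $\partial_vK$. If $\alpha$ is null-homotopic in $M$, then it belongs to a pocket. Otherwise, there is no monogon for $\alpha$ in $K$.
\end{lemma}

\begin{proof}
In the first case, the curves of $\partial\alpha$ bound disks $D_0$ and $D_1$ in $\partial N(F)$, each of weight at most $r$ by Lemma~\ref{lem:bound}. A component of $\partial_hL_F$ is either closed or of weight greater than $r$, so none lies in these disks. Thus $D_0$ and $D_1$ are distinct components of $\partial_hK$. The sphere $D_0\cup\alpha\cup D_1$ bounds a ball in $X_F$ that meets $\partial X_F$ only in $D_0\cup D_1$. This ball contains no component of $L_F$, so it is a pocket.

In the second case, a monogon would be a $\partial$-compressing disk for the incompressible annulus $\alpha$ in $X_F$. As $X_F$ is irreducible and $\partial N(F)$ is incompressible, $\alpha$ would be parallel into $\partial N(F)$. Lemma~\ref{lem:fold}, applied to the component of $L_F$ containing $\alpha$, would then contradict the fact that $F$ is lightest.
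\end{proof}

Let $K'$ be $K$ without its pockets, and let $L'$ be the union of $L_A$ and the pockets, which is again an $I$-bundle. Then $X_A=K'\cup L'$, and $\V=K'\cap L'$ consists of annuli that are not null-homotopic in $M$. There is no monogon in $K'$ by Lemma~\ref{lem:annuli}. There is none in $L'$ either, since it would meet the zero section in a compact 1-manifold with a single endpoint.

It follows that \emph{no annulus of $\V$ is parallel in $X_A$ into $\partial N(A)$}. Indeed, by Theorem~\ref{thm:wald}(a), an innermost such annulus would cut off a component of $K'$ or $L'$, and a meridian disk of this solid torus would be a monogon.

\subsection{The surface is essential}

\begin{lemma}\label{lem:essential}
The surface $\partial N(A)$ is essential.
\end{lemma}

\begin{proof}
The horizontal boundary of an $I$-bundle is $\pi_1$-injective, so a compressing disk for $\partial N(A)$ would lie in $X_A$. Choose one, $D$, that meets $\V$ transversely in as few components as possible. The usual surgeries along innermost circles and outermost trivial arcs in $\V$ show that $D\cap\V$ consists of spanning arcs. An arc outermost in $D$ would cut off a monogon, so $D$ misses $\V$. It cannot lie in the $I$-bundle $L'$, so it lies in $K'$. Then $\partial D$ bounds a disk in $\partial N(F)$. This disk contains no curve of $\partial\V$, so it lies in $\partial_hK\subset\partial N(A)$. Hence $D$ was not a compressing disk, and every component of $\partial N(A)$ is $\pi_1$-injective.

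If some component is a sphere, then an innermost sphere bounds a ball $B$ that is a component of $X_A$. If there are no spheres but some component is $\partial$-parallel, then by Theorem~\ref{thm:wald}(a) some component $B$ of $X_A$ is a collar of a component of $\partial M$. In either case $B$ contains no annulus of $\V$, since that annulus would be null-homotopic or parallel into $\partial N(A)$. Nor is $B$ an $I$-bundle over a closed surface with all its boundary in $\partial N(A)$. So $B$ is a component of $K'$ without vertical boundary, and hence a component of $X_F$. This is impossible because $F$ is essential.
\end{proof}

Thus $A$ is essential, and it is orientable by the hypothesis on $M$.

\subsection{The surface is lightest}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Theorem~\ref{thm:local}, it remains to show that $A$ is locally lightest. Let $S$ be a component of $\partial N(A)$, and let $T$ have least weight among the surfaces parallel to $S$ in $X_A$. We must show that $w(S)\le w(T)$. By Section~\ref{sec:normal} and (G3), we may take $T$ to be normal and horizontal in $L_A$. Let $W\cong S\times I$ be the region between $S$ and $T$.

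First, we can make $T$ horizontal in the pockets too. A curve in which $T$ meets the annulus of a pocket is null-homotopic, so it bounds a disk in $T$. If this disk did not lie in the pocket, it would contain a component of $T\cap Y$ for some component $Y$ of $L_A$. That piece of $T$ is planar, covers the base of $Y$, and has null-homotopic boundary curves. By Lemma~\ref{lem:annuli}, every annulus of $\partial_vY$ would belong to a pocket. Then $Y$ and these pockets would form an $I$-bundle over a closed surface covered by the sphere, and $\partial N(A)$ would contain a sphere, contrary to Lemma~\ref{lem:essential}. So $T$ meets each pocket in disks bounded by core curves of its annulus, and we choose the fibers of the pocket to be transverse to these disks.

Second, each annulus $\beta$ of $W\cap\V$ runs from $S$ to $T$. Otherwise $\beta$ is parallel in $W$ into $S$ or into $T$, by Theorem~\ref{thm:wald}(a). We have already excluded the first possibility. In the second, Lemma~\ref{lem:fold}, applied in $W$ to the component of $W\cap L_A$ containing $\beta$, gives a surface parallel to $S$ and lighter than $T$.

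By Theorem~\ref{thm:wald}(b), the annuli $\V$ now cut $W$ into products $Q=P\times I$, each with one end $P\subset S$, the other end $P'\subset T$, and $\partial P\times I\subset\V$. It suffices to show that $w(P)\le w(P')$ for each of them.

If $Q\subset K'$, regard $Q$ as lying in $X_F$. Pushing $P$ across $Q$ replaces it by $P'$ together with annuli of weight zero. Since $F$ is lightest, $w(P)\le w(P')$.

If $Q\subset L'$, then $Q$ is a union of subintervals of fibers. Its horizontal boundary $P\sqcup P'$ is disconnected, so each of these intervals joins $P$ to $P'$. In $L_A$ the graph $\Gamma$ is vertical, so $P$ and $P'$ have the same weight there. Inside the pockets, $Q$ consists of products $D^2\times I\subset K$ running from $P$ to $P'$, and the argument of the previous paragraph applies to each of them. So again $w(P)\le w(P')$.
\end{proof}

\section{Surface counts have short generating functions}

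What remains is the standard summation over a rational cone; compare \cite[Chapter 4]{St}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every component of an essential surface in $M$ is orientable with $\chi\le-2$. The components of a lightest surface are lightest by Theorem~\ref{thm:local}. So by Theorem~\ref{thm:finite} and Lemma~\ref{lem:unique}, each $b_M(n)$ is finite.

Triangulate the cones of Theorem~\ref{thm:cones}. This divides their union into finitely many disjoint cones of the form $C=\{\sum a_i\vec v_i: a_i>0\}$, where $\vec v_1,\dots,\vec v_k$ are linearly independent integer vectors. Let $U$ be the finite set of lattice points in $C$ with all $a_i\le1$. Each lattice point of $C$ is uniquely $\vec u+\sum m_i\vec v_i$ with $\vec u\in U$ and integers $m_i\ge0$.

For $\vec u\in U$, the number $\chi(\vec u+m\vec v_i)$ is a negative even integer for every $m\ge0$. So $\chi(\vec v_i)=-2d_i$ for an integer $d_i\ge0$. Distinct lattice points give distinct isotopy classes and $b_M(\chi(\vec u))$ is finite, so in fact $d_i>0$. The contribution of $C$ to $B_M(x)$ is therefore
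\[
\frac{\sum_{\vec u\in U}x^{-\chi(\vec u)/2}}{(1-x^{d_1})\cdots(1-x^{d_k})}.
\]
This is short, and so is a finite sum of such terms.
\end{proof}

\begin{remark}
The numerator above has degree at most $d_1+\dots+d_k$. Hence $b_M(-2n)$ agrees with a quasi-polynomial for every $n\ge1$, and not only for large $n$.
\end{remark}

\end{document}
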